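\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\PS}{\mathit{PS}}
\newcommand{\GM}{\mathit{GM}}
\newcommand{\TA}{\mathit{TA}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\di}{\mathrm{di}}
\newcommand{\reach}[1]{\diamondsuit^{#1}\,G}

\begin{document}

\title{A Short Proof of the Digitisation Bound for Markov Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Digitisation Bound for Markov Automata}
\institute{}
\maketitle

\begin{abstract}
Time-bounded reachability in Markov automata (MA) can be approximated by
digitisation. A theorem of Guck, Hatefi, Hermanns, Katoen and Timmer says
that $k$ steps of size $\delta$ underestimate the maximal probability for
time bound $b=k\delta$ by at most $1-e^{-\lambda b}(1+\lambda\delta)^k$,
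where $\lambda$ is the largest exit rate. This paper gives a short,
self-contained proof. Observe the MA at its next jump or after $\delta$ time
units, whichever comes first, and repeat. The observations follow the
digitised model exactly, and the error term comes from one exponential
moment of the $k$-th observation time. The same argument covers minimal
probabilities and intervals with a positive lower bound.
\end{abstract}

\section{Introduction}

Markov automata (MA)~\cite{EHZ10} combine nondeterministic choice,
probabilistic branching and exponentially distributed delays. Guck
et al.~\cite{GHHKT13} developed algorithms for their expected time, long-run
average and timed reachability objectives. The first two are handled by
reductions to known problems on Markov decision processes. The third is
handled by \emph{digitisation}, building on work for interactive Markov
chains~\cite{ZN10} and for MA~\cite{HH12}. Its correctness rests on an error
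bound~\cite[Thm.~6]{GHHKT13}, which is the main technical result of that
paper and the subject of this one. The bound remains in use, for instance
for parametric MA~\cite{GVW26}. Finite horizon analysis of MA is treated at
length in~\cite{Hat16}.

The argument in~\cite{GHHKT13} lays a fixed grid of width $\delta$ over the
time axis and conditions on each cell containing at most one jump. It takes
five lemmas. The journal version~\cite[Thm.~5.3]{GHHKT14} argues along the
same lines. Conditioning, however, alters the transition probabilities and
does not yield the digitised model; see Example~\ref{ex:cond}. The closest
work to ours is by Quatmann, Junges and Katoen~\cite{QJK17}, who digitise
paths and policies and obtain bounds for every individual policy. The path
map used below is theirs, and so, in substance, are the statements of our
two lemmas. They derive the central estimate by an induction that splits off
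the first sojourn, integrates over it with shifted policies, and needs an
auxiliary estimate for time bounds off the grid.\footnote{This account of
the appendix of~\cite{QJK17} is from memory. We have not compared our
argument with the proofs in~\cite{Hat16}.}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.1cm,>=latex]
  \fill[gray!30] (3.1,-0.13) rectangle (4,0.13);
  \draw[->] (0,0) -- (4.9,0);
  \foreach \x/\j in {0/0,1/1,1.4/2,2.1/3,3.1/4}
    \draw (\x,0.13) -- (\x,-0.13) node[below] {$T_{\j}$};
  \draw (4,0.13) -- (4,-0.13) node[below] {$b=4$};
  \foreach \x in {1.4,2.1,4.5}
    \fill (\x,0) circle (2pt) node[above=4pt] {$\x$};
\end{tikzpicture}
\caption{Four steps for $\delta=1$ on a path with three jumps (dots). Only
a jump in the shaded gap can cause a digitisation error.}
\label{fig:steps}
\end{figure}

This paper replaces these arguments by a two-line calculation. The idea is
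to track the \emph{real time} that the digitised model uses up. Let a step
end at the next jump or after $\delta$ time units, whichever comes first, as
in Fig.~\ref{fig:steps}. The $k$-th step then ends at a random time
$T_k\le b=k\delta$, and an error requires a jump in the single gap
$(T_k,b]$. As no exit rate exceeds $\lambda$, the gap is free of jumps with
probability at least $e^{-\lambda b}\,\Ex(e^{\lambda T_k})$. Each step
multiplies the latter expectation by at least $1+\lambda\delta$, and the
bound follows. No fixed point characterisation, policy shifting or
comparison with a Poisson process is involved.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:timed} states the
theorem and its extension to intervals, and Section~\ref{sec:conc}
concludes. The complete proof of the theorem is in Appendix~\ref{app:main},
that of the extension in Appendix~\ref{app:int}.

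\section{Preliminaries}
\label{sec:prelim}

\paragraph{Markov automata.}
We work in the setting of~\cite{GHHKT13}, where all actions are internal and
take priority over delays. An MA can then be described as follows.

\begin{definition}[Markov automaton]
An MA $\M$ has a finite state space $S$, partitioned into \emph{Markovian}
states $\MS$ and \emph{probabilistic} states $\PS$.
\begin{itemize}
\item Each $u\in\MS$ has an exit rate $E(u)>0$ and a distribution
  $\bfP(u,\cdot)$ on $S$.
\item Each $u\in\PS$ has a finite nonempty set of enabled actions, and a
  distribution $\mu^u_\alpha$ on $S$ for each enabled action $\alpha$.
\end{itemize}
\end{definition}

\paragraph{Paths.}
A path
$\pi=s_0\xrightarrow{\sigma_0,t_0}s_1\xrightarrow{\sigma_1,t_1}\cdots$
lists the states visited and the time $t_i$ spent in each. If $s_i\in\PS$,
then $\sigma_i$ is an enabled action and $t_i=0$. If $s_i\in\MS$, then
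$\sigma_i=\bot$ and $t_i>0$; we call such a transition a \emph{jump}, even
if $s_{i+1}=s_i$. For $G\subseteq S$ and an interval $I$, the set
$\reach{I}$ consists of the paths that occupy a state of $G$ at some time
in~$I$.

\paragraph{Policies.}
A policy $D$ maps finite paths ending in $\PS$ measurably to distributions
over the enabled actions. It may use the whole path, including the times.
We write $\GM$ for the class of all policies. The measure $\Pr_{s,D}$ on
paths from $s$ is determined by two rules, which apply given any finite path
ending in a state $u$. If $u\in\PS$, an action $\alpha$ is drawn according
to $D$, and the successor according to $\mu^u_\alpha$. If $u\in\MS$, the
sojourn time is exponential with rate $E(u)$, and the successor is drawn
independently from $\bfP(u,\cdot)$. Let
\[
  p^{\M}_{\max}(s,\reach{I})=\sup_{D\in\GM}{\Pr}_{s,D}(\reach{I}),
\]
and define $p^{\M}_{\min}$ by the infimum. As in~\cite{GHHKT13}, MA are
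taken to be non-Zeno: time diverges almost surely under every policy.

\section{Timed reachability objectives}
\label{sec:timed}

\paragraph{Digitisation.}
Fix $\delta>0$ and let $\lambda=\max_{u\in\MS}E(u)$.

\begin{definition}[Digitised MA]
The \emph{dMA} $\M_\delta$ is the Markov decision process with the states
and probabilistic transitions of $\M$, in which each $u\in\MS$ has a single
transition, labelled $\bot$ and called a \emph{step}, with distribution
\[
  \mu^u(u')=e^{-E(u)\delta}\,\mathbf{1}_{\{u'=u\}}
            +\bigl(1-e^{-E(u)\delta}\bigr)\,\bfP(u,u').
\]
\end{definition}

Paths of $\M_\delta$ carry no times. Its policies, which may be randomised
and depend on the whole finite path, form the class $\TA$. A policy
$D'\in\TA$ induces a path measure $\Pr^\delta_{s,D'}$. A path of $\M_\delta$
lies in $\reach{[0,k]}$ if it has a prefix that ends in $G$ and contains at
most $k$ steps; probabilistic transitions are not counted. The values
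$p^{\M_\delta}_{\max}$ and $p^{\M_\delta}_{\min}$ are the supremum and
infimum over $\TA$. Finally, let
\[
  \varepsilon_k=1-e^{-\lambda k\delta}(1+\lambda\delta)^k .
\]

\begin{theorem}[{\cite[Thm.~6]{GHHKT13}}]\label{thm:main}
Let $\M$ be an MA, $G\subseteq S$, and $b=k\delta$ with $k\in\mathbb{N}$.
For every $s\in S$,
\[
  p^{\M_\delta}_{\max}(s,\reach{[0,k]})
  \ \le\ p^{\M}_{\max}(s,\reach{[0,b]})
  \ \le\ p^{\M_\delta}_{\max}(s,\reach{[0,k]})+\varepsilon_k .
\]
The same holds with $\min$ in place of $\max$.
\end{theorem}

Here $k=0$ is allowed, and $b$ need not be rational. The proof lets each
step start where the previous one ended, rather than at a multiple of
$\delta$. The next example shows what goes wrong when conditioning on a
fixed grid instead.

\begin{example}\label{ex:cond}
Let $s$ jump to $g$ with rate $\lambda$, let $g$ have a self-loop with rate
$\lambda$, and take $G=\{g\}$ and $k=1$. The dMA reaches $G$ with
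probability $1-e^{-\lambda\delta}$. Conditioned on at most one jump in
$[0,\delta]$, the MA reaches $G$ in time with the strictly smaller
probability $\lambda\delta/(1+\lambda\delta)$. Lemma~2 of~\cite{GHHKT13}
equates the two values, and thus does not hold as stated. \qed
\end{example}

\paragraph{Intervals.}
Positive lower bounds are mentioned in~\cite{GHHKT13} and treated
in~\cite{HH12,QJK17}. Our argument gives the following version. For integers
$1\le l\le k$, let $W_{l,k}$ be the set of paths of $\M_\delta$ that visit
$G$ in the segment from the source of step $l+1$ to the source of step
$k+1$, both included.

\begin{corollary}\label{cor:int}
For every $s\in S$, and likewise with $\min$ in place of $\max$,
\[
  p^{\M_\delta}_{\max}(s,W_{l,k})-\varepsilon_l
  \ \le\ p^{\M}_{\max}(s,\reach{[l\delta,k\delta]})
  \ \le\ p^{\M_\delta}_{\max}(s,W_{l,k})+\varepsilon_k .
\]
\end{corollary}

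\section{Conclusion}
\label{sec:conc}

We proved the digitisation bound by reading $k$ steps of the dMA as an exact
record of the MA up to a random time $T_k\le b$. This view also explains the
error term: when all exit rates equal $\lambda$, the factor
$(1+\lambda\delta)^k$ is precisely $\Ex(e^{\lambda T_k})$, and
$\varepsilon_k$ is precisely the probability of a jump in $(T_k,b]$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We cut a path $\pi$ of $\M$ into steps. Replace each jump
$u\xrightarrow{\bot,t}u'$ by $\lceil t/\delta\rceil-1$ steps from $u$ to $u$
of duration $\delta$, followed by one step from $u$ to $u'$ that takes the
remaining time. Almost surely no such $t$ is a multiple of $\delta$, so a
step ends in a jump exactly if it is shorter than $\delta$. Erasing all
durations from the cut path gives a path $\di(\pi)$ of $\M_\delta$. The same
definition applies to finite paths.

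A \emph{history} is a finite prefix of the cut path, with its durations. A
history ending in $u\in\MS$ consists of a cut finite path of $\M$ ending in
$u$, followed by $m\ge0$ steps of duration $\delta$. All it reveals beyond
that finite path is that the current sojourn exceeds $m\delta$. Since the
exponential distribution is memoryless, the following holds under every
policy.
\begin{description}
\item[(M)] Given a history ending in $u\in\MS$, the time $X$ until the next
  jump is exponential with rate $E(u)$. The target of that jump is
  independent of $X$ and has distribution $\bfP(u,\cdot)$. The next step has
  duration $\min(X,\delta)$.
\end{description}

\begin{lemma}\label{lem:law}
For each $s\in S$, the distributions of $\di(\pi)$ under $\Pr_{s,D}$,
$D\in\GM$, are exactly the measures $\Pr^\delta_{s,D'}$, $D'\in\TA$.
\end{lemma}

\begin{proof}
Fix $D$. For a finite path $h$ of $\M_\delta$ ending in $u$, let $[h]$ be
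the event that $\di(\pi)$ starts with $h$. If $u\in\PS$, define
\[
  D'(h)(\alpha)={\Pr}_{s,D}\bigl(\text{the action after $h$ is $\alpha$}
  \bigm| [h]\bigr),
\]
choosing $D'(h)$ arbitrarily if $[h]$ is null. Given $[h]$ and $\alpha$, the
next state has distribution $\mu^u_\alpha$. If $u\in\MS$, then by (M),
whatever the earlier durations, the next step stays in $u$ without a jump
with probability $e^{-E(u)\delta}$, and otherwise moves according to
$\bfP(u,\cdot)$. So given $[h]$, the next state has distribution $\mu^u$.
These are the conditional probabilities that define $\Pr^\delta_{s,D'}$,
which is therefore the distribution of $\di(\pi)$.

Conversely, for $D''\in\TA$ the policy $D=D''\circ\di$ is measurable. The
policy $D'$ constructed from it agrees with $D''$ whenever $[h]$ has
positive probability, so $\Pr^\delta_{s,D'}=\Pr^\delta_{s,D''}$. \qed
\end{proof}

Now fix $s$ and $D\in\GM$, and drop them from the notation. Let $T_j$ be the
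time at which step $j$ ends, with $T_0=0$. Let $H_j$ be the history up to
the source of step $j+1$. It includes the probabilistic transitions taken at
time $T_j$ and ends in a Markovian state. Let $X_j$ be the time from $T_j$
until the next jump. Applying (M) for each possible length of $H_j$ gives
\begin{equation}\label{eq:basic}
  T_{j+1}=T_j+\min(X_j,\delta),\qquad
  \Pr(X_j>t\mid H_j)\ge e^{-\lambda t}\quad\text{for all } t\ge0 .
\end{equation}
In particular $T_k\le k\delta$. Let $Q_k=\{X_k>k\delta-T_k\}$ be the event
that no jump occurs in $(T_k,k\delta]$.

\begin{lemma}\label{lem:gap}
For all $k\in\mathbb{N}$,
$\Pr(Q_k)\ge e^{-\lambda k\delta}(1+\lambda\delta)^k=1-\varepsilon_k$.
\end{lemma}

\begin{proof}
From
$e^{\lambda\min(x,\delta)}
 =1+\int_0^\delta\lambda e^{\lambda t}\,\mathbf{1}_{\{x>t\}}\,\mathrm{d}t$
and~\eqref{eq:basic} we get
\[
  \Ex\bigl(e^{\lambda(T_{j+1}-T_j)}\bigm|H_j\bigr)
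  \ =\ 1+\int_0^\delta\lambda e^{\lambda t}\,\Pr(X_j>t\mid H_j)\,\mathrm{d}t
  \ \ge\ 1+\lambda\delta .
\]
As $H_j$ determines $T_j$, it follows that
$\Ex(e^{\lambda T_{j+1}})\ge(1+\lambda\delta)\,\Ex(e^{\lambda T_j})$ for
all~$j$. Conditioning on $H_k$ and using~\eqref{eq:basic} with
$t=k\delta-T_k\ge0$ now yields
\[
  \Pr(Q_k)\ \ge\ \Ex\bigl(e^{-\lambda(k\delta-T_k)}\bigr)
  \ =\ e^{-\lambda k\delta}\,\Ex\bigl(e^{\lambda T_k}\bigr)
  \ \ge\ e^{-\lambda k\delta}(1+\lambda\delta)^k ,
\]
as claimed. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $B=\reach{[0,b]}$, and let $A$ be the event
$\di(\pi)\in\reach{[0,k]}$, that is, the event that $H_k$ contains a state
of $G$. Every state of $H_k$ is entered by time $T_k\le b$, so
$A\subseteq B$. On $Q_k$ the path stays in the last state of $H_k$ until
after time $b$, so $B\cap Q_k\subseteq A$. By Lemma~\ref{lem:gap},
\[
  {\Pr}_{s,D}(A)\ \le\ {\Pr}_{s,D}(B)\ \le\ {\Pr}_{s,D}(A)+\varepsilon_k .
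\]
Take the supremum over $D\in\GM$. By Lemma~\ref{lem:law}, the supremum of
$\Pr_{s,D}(A)$ is $p^{\M_\delta}_{\max}(s,\reach{[0,k]})$. Taking the
infimum instead gives the claim for $\min$. \qed
\end{proof}

\begin{remark}
Non-Zenoness only served to ensure that step $j+1$ exists. On a path where
it does not, let $H_j$ be the whole cut path, put $X_j=\infty$, and define
$T_{j+1}$ by~\eqref{eq:basic}. The proof then goes through for arbitrary MA.
\end{remark}

\section{Proof of Corollary~\ref{cor:int}}
\label{app:int}

Let $a=l\delta>0$, $b=k\delta$ and $B=\reach{[a,b]}$. Let $A$ be the event
$\di(\pi)\in W_{l,k}$, that is, the event that the cut path visits $G$ in
the segment from the last state of $H_l$ to the last state of $H_k$.

On $Q_l$, the sojourn in the last state of $H_l$ lasts beyond time $a$.
Every further visit in the segment then begins in $(a,T_k]$, and $T_k\le b$.
Hence $A\cap Q_l\subseteq B$.

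Jump times have continuous distributions, so almost surely no transition of
$\M$ occurs exactly at time $a$. A visit to $G$ that meets $[a,b]$ therefore
ends strictly after $a\ge T_l$, by a transition that is not part of $H_l$.
On $Q_k$ this visit begins within $H_k$, so it meets the segment. Hence
$B\cap Q_k\subseteq A$ up to a null set.

Lemma~\ref{lem:gap} now gives
$\Pr(A)-\varepsilon_l\le\Pr(B)\le\Pr(A)+\varepsilon_k$ under every policy.
Take the supremum or infimum over $\GM$ and apply Lemma~\ref{lem:law}. \qed

\end{document}
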